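# Kohn localization at every filling of the Fibonacci chain and at the band centre of random-hopping chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, how Kohn's localization length $\lambda$ depends on filling and on length scale for noninteracting electrons in the Fibonacci hopping chain. The result is rigorous and holds for any two unequal hoppings. It is expressed by one arithmetic function, which measures how well the filling is approximated modulo 1 by the numbers $k/g$, where $g$ is the golden ratio and $k$ is an integer. The gas is insulating exactly at these fillings, where its quantum metric is of order $|k|$. At all other fillings $\lambda$ diverges and the entanglement area law fails. At rational fillings of the Fibonacci approximants, $\lambda^2$ is of the order of the system size. We also prove that $\lambda^2$ grows at least linearly in the half-filled off-diagonal Anderson model, which excludes saturation.

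---

In the modern theory of the insulating state, an insulator is a system whose many-particle localization length stays finite in the thermodynamic limit [1]. This criterion suits the Fibonacci chain, whose spectrum is a Cantor set and whose eigenstates are neither extended nor localized [2–4].

Varma, Pilati and Kravtsov [5] computed $\lambda$ numerically for this chain. They found saturation at special fillings, among them $1/g^n$, and divergence at $1/2$, $1/4$ and other sampled fillings, and they inferred that most fillings are metallic. For the half-filled off-diagonal Anderson model, their data left open a choice between saturation and logarithmic growth.

Later work has concentrated on the gaps, which carry integer labels $k$ [6]. Marsal, Holmvall and Black-Schaffer [7] bounded the sum of a positional and a phasonic quantum metric from below by $|k|/\pi$. The phasonic term diverges without a cutoff, and their linear law for the positional term alone is numerical. Wang, Chen and Huang [8] related the metric to the gap width by a renormalization group controlled at strong modulation.

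On the rigorous side, a Lieb–Schultz–Mattis theorem restricts the fillings of gapped aperiodic chains [9], and bounded charge fluctuations are known to force a breaking of translation symmetry [10]. Neither result gives the size of $\lambda$. All labelled gaps are known to be open when the modulation is in the on-site potential [11].

Here we prove matching upper and lower bounds valid at all fillings, all length scales and all modulation strengths. They identify every insulating filling, establish the linear law in $|k|$ for the positional metric alone, and give the rate of divergence in the metal. Along the way we show that all gaps of the hopping model are open, with a lower bound on their widths.

Section I fixes the definitions. Section II gives the result for the Fibonacci lattice, Sec. III treats the Anderson and Riemann lattices, and Sec. IV concludes. Appendices A–C contain the proof of the main theorem.

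## I. Model and method

We consider an open chain of $L$ sites with hoppings $t_x>0$,
$$(H\psi)_x=-t_x\psi_{x+1}-t_{x-1}\psi_{x-1},\qquad \psi_0=\psi_{L+1}=0 .$$
The overall sign is a gauge choice. The levels $E_1<\dots<E_L$ have real orthonormal orbitals $\phi_j$. With $N$ electrons of each spin, $0<N<L$, let $P$ project on the lowest $N$ orbitals. Kohn's length is given by [1,5]
$$\lambda^2=\frac1{2N}\sum_{x,y}(x-y)^2P_{xy}^2 .$$
For any real function $f$ of position,
$$\sum_{x,y}(f_x-f_y)^2P_{xy}^2=2\sum_{j\le N<l}\langle\phi_j,f\phi_l\rangle^2 .\tag{1}$$

### Insulation vs. length scale

To follow the approach to the thermodynamic limit we cut off distances at a scale $R$:
$$\Lambda(R)=\frac1L\sum_{x,y}\min(|x-y|,R)^2P_{xy}^2 .\tag{2}$$
The function $\Lambda(R)$ is nondecreasing and $\Lambda(R)/R^2$ is nonincreasing. The value $\Lambda(L)=2(N/L)\lambda^2$ is twice the quantum metric per site. The words "metal" and "insulator" refer only to the divergence or saturation of this quantity.

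## II. Fibonacci lattice

Define the words $w_{-1}=\mathsf b$, $w_0=\mathsf a$ and $w_{n+1}=w_nw_{n-1}$, of lengths $F_n$. The hoppings take two values $t_{\mathsf a}\ne t_{\mathsf b}$ and follow any segment of the resulting infinite sequence. An *approximant* is a chain whose bonds spell some $w_n$, as in Ref. [5].

Positive constants $c,C$ depend only on $t_{\mathsf a},t_{\mathsf b}$ and may change from line to line. We write $A\asymp B$ for $cB\le A\le CB$.

Let $\mathcal N(E)$ be the integrated density of states of the infinite chain. Choose a Fermi energy $E_F\in[E_N,E_{N+1})$ and put $\rho=\mathcal N(E_F)$. This filling differs from $N/L$ by $O(L^{-1}\ln L)$, and by $O(L^{-1})$ for approximants (Appendix A). Set
$$d_k=\operatorname{dist}(\rho-k/g,\mathbb Z),\qquad \Phi_\rho(R)=\min_{k\in\mathbb Z}\big(|k|+R^2d_k\big).$$
We say that $\rho$ has *label* $k$ if $d_k=0$.

**Theorem 1.** *(a) For every segment, every $N$ and all $1\le R\le L$,*
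$$c\,\Phi_\rho(R)-C\frac{R^2}{L}\;\le\;\Lambda(R)\;\le\;C\,\Phi_\rho(R)+C\frac{R^2}{L}.\tag{3}$$

*(b) Every label $k\neq0$ belongs to an open gap. If $L\ge C|k|$, this gap contains a Fermi energy at which $\Lambda(L)\asymp|k|$.*

The term $R^2/L$ accounts for a bounded number of levels, such as edge states. Without it, Eq. (3) says that the gas behaves like the insulator with label $k$, doped with carriers of density $d_k$, for the optimal $k$.

To draw consequences we use two standard properties of the golden ratio. The points $k/g$ with $|k|\le K$ are $C/K$-dense modulo 1, and $\operatorname{dist}(k/g,\mathbb Z)\ge1/(3|k|)$ for $k\neq0$. The first gives $\Phi_\rho(R)\le CR$, so $\Lambda(L)\le CL$ in all cases.

*(i) Insulating fillings.* Every filling with a label is insulating, by part (b). The filling $1/g^n$ has $|k|=F_{n-2}$, so the dips found in Ref. [5] saturate at $\lambda\asymp g^n$.

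*(ii) All other fillings are metallic.* If $\rho$ has no label, then $\Phi_\rho(R)\to\infty$ as $R\to\infty$. Take $L\to\infty$ first in Eq. (3) and use $\Lambda(L)\ge\Lambda(R)$. This shows that $\lambda\to\infty$ along every sequence of segments with $N/L\to\rho$.

*(iii) Rational fillings.* For $\rho=p/q\in(0,1)$ we have $d_0\ge1/q$ and $d_k\ge1/(3q^2|k|)$, hence $\Phi_{p/q}(R)\ge R/q$. For an approximant with $|N-pL/q|\le1$, replacing $\rho$ by $p/q$ changes only the error term in Eq. (3). Choosing $R$ to be a small multiple of $L/q$ gives, for large $L$,
$$cL/q^2\le\Lambda(L)\le CL .$$
At half filling this holds for every segment of even length, since one may take $E_F=0$ and $\mathcal N(0)=1/2$.

*(iv) Typical fillings.* The set of $\rho$ with $\Phi_\rho(R)<\kappa R$ has measure at most $4\kappa^2+2\kappa/R$. By Borel–Cantelli along dyadic scales, for almost every $\rho$ and every $\delta>0$ we have $\Phi_\rho(R)\ge R(\ln R)^{-1/2-\delta}$ at large $R$. Choosing $R$ as in (iii) gives $\lambda^2\ge L(\ln L)^{-1-3\delta}$ for large approximants with $|N-\rho L|\le1$.

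*(v) Charge fluctuations and entanglement.* The number variance per spin in a window of $\ell$ sites, averaged over its position, is $V(\ell)=L^{-1}\sum\min(|x-y|,\ell)P_{xy}^2$. For $s\ge1$ one has $\min(s,\ell)\asymp\sum_{1\le 2^i\le\ell}2^{-i}\min(s,2^i)^2$. Hence, in the thermodynamic limit,
$$V(\ell)\asymp\sum_{1\le2^i\le\ell}2^{-i}\,\Phi_\rho(2^i).$$
This sum is bounded if $\rho$ has a label, and of order $\ln\ell$ if $\rho\in(0,1)$ is rational. It diverges whenever $\rho$ has no label, because then $\Phi_\rho(R)\ge R/2$ at arbitrarily large scales (end of Appendix C).

The entanglement entropy is at least $4\ln2$ times the variance, so the area law fails at every filling without a label. A logarithmic entropy was found earlier at half filling by renormalization [12], and a logarithmic lower bound was proved at the critical energies of the random dimer model [13]. Rigorous area laws are reviewed in Ref. [14].

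## III. Anderson and Riemann lattices

At half filling, chiral symmetry gives a lower bound for arbitrary hoppings. Let $L$ be even and $N=L/2$, and define
$$Z_y=\sum_{z=1}^{y-1}(-1)^z\ln t_z,\qquad \Gamma(s)=\max\{Z_y-Z_x:\ x\text{ odd},\ y\text{ even},\ 0<y-x\le s\}.$$

**Theorem 2.** *If $s\ge1$ and $\Gamma(L)-\Gamma(s)\ge\ln(2s)$, then $\lambda^2\ge s^2/(8L)$. For independent, identically distributed hoppings with $0<\operatorname{Var}\ln t<\infty$,*
$$\lim_{\delta\to0}\ \liminf_{L\to\infty}\ \operatorname{Prob}(\lambda^2\ge\delta L)=1 .$$

*Proof.* The block of $H$ joining odd and even sites is bidiagonal. After sign changes of the basis vectors, its inverse has entries $Q_{xy}=e^{Z_y-Z_x}$ for odd $x$ and even $y>x$, and zero otherwise.

Let $a,b$ be the normalized top singular vectors of $Q$, which can be taken nonnegative. The orbitals $\phi_N,\phi_{N+1}$ are $(a\pm b)/\sqrt2$. The weights $\pi_{xy}=a_xQ_{xy}b_y/\|Q\|$ form a probability distribution with marginals $a_x^2$ and $b_y^2$. With $X$ the position operator, it follows that
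$$|\langle\phi_N,X\phi_{N+1}\rangle|=\tfrac12\sum_{x<y}\pi_{xy}(y-x).$$
The part of $Q$ with $y-x\le s$ has norm at most $se^{\Gamma(s)}$, while $\|Q\|\ge e^{\Gamma(L)}$. These pairs therefore carry weight at most $1/2$, and the matrix element is at least $s/4$. Equation (1) gives the first claim.

For random hoppings, Donsker's theorem shows that $[\Gamma(L)-\Gamma(\delta L)]/\sqrt L$ converges in law. The limit is the largest rise of a Brownian path on $[0,1]$, minus its largest rise over times at most $\delta$. By continuity of the path, this is positive with probability tending to one as $\delta\to0$. Since $\ln L\ll\sqrt L$, the second claim follows. ∎

Thus $\lambda^2$ neither saturates nor grows logarithmically in the off-diagonal Anderson model. The linear growth agrees with the random-singlet picture [15], which suggested the argument; see also Ref. [16] for the quantum metric near this critical point.

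The first part of Theorem 2 is deterministic and so applies to the Riemann lattice of Ref. [5]. There $Z$ is an alternating sum over spacings of zeta zeros. We have not verified the hypothesis for that sum, and the Riemann lattice remains undecided.

## IV. Conclusions

The filling dependence of Kohn's length in the Fibonacci chain reduces, up to constants, to Diophantine approximation by multiples of $1/g$. The insulators form a countable set, with metric of order $|k|$. Every other filling is metallic, and the quantum metric per site never grows faster than the system size. The half-filled random-hopping chain is also metallic in this sense.

Our constants come partly from compactness and are not explicit. We make no claim about the dc conductivity, or about an upper bound for the Anderson chain.

## Appendix

### A. Solutions on the Fibonacci chain

We write $\alpha=1/g$ and use $|F_n\alpha-F_{n-1}|=\alpha^{n+2}$.

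#### Level counting

Give site $x$ the letter of the bond $t_x$. For each $n\ge0$ the sequence is a concatenation of blocks $w_n$ and $w_{n-1}$, with no two $w_{n-1}$ adjacent. Consequently:

- an interval of $3F_n$ sites contains a block $w_n$;
- an interval of at most $F_n$ sites occurs inside $w_{n+4}$;
- an interval of $\ell$ sites splits into $O(1+\ln\ell)$ blocks of various levels.

Let $\nu_w(E)$ count the levels $\le E$ of the open chain on a word $w$. Cutting a bond changes this count by at most one. So $\nu_{w_n}$ obeys the Fibonacci recursion up to errors of at most one, and solving the recursion gives
$$|\nu_{w_n}(E)-F_n\mathcal N(E)|\le C .\tag{A1}$$
This proves the statements about $N/L$ in Sec. II.

We use the standard fact that $\mathcal N$ is continuous. We write $\mathcal N(J)$ for its increment over an interval $J$, and $\Sigma$ for its set of points of increase, which is the bulk spectrum. Comparing a segment of $\ell$ sites with a block inside it and a block containing it gives
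$$c\,\ell\,\mathcal N(J)-C\le\#\{\text{levels in }J\}\le C\ell\,\mathcal N(J)+C .\tag{A2}$$

#### Transfer matrices

For a solution of the difference equation $H\psi=E\psi$, the vector $\vec\psi_x=(\psi_x,t_{x-1}\psi_{x-1})$ obeys
$$\vec\psi_{x+1}=T_x\vec\psi_x,\qquad T_x=\begin{pmatrix}-E/t_x&-1/t_x\\ t_x&0\end{pmatrix}.$$
Measure polar angles $\xi$ in units of $\pi$. Lift $T_x$ to the increasing map $\tilde T_x$ of $\mathbb R$ that sends $(-\frac12,\frac12]$ onto $(0,1]$. Lifts commute with integer translations. The value $\tilde T_x\xi$ is nondecreasing in $E$ and varies by less than 1. For the product $\tilde M_w$ along a word, Sturm's theorem gives
$$|\tilde M_w\xi-\xi-\nu_w(E)|\le2 .\tag{A3}$$

A lift $\tilde M$ has a rotation number $r$, and $|\tilde M\xi-\xi-r|<1$ for all $\xi$. If $|\operatorname{tr}M|\le2$, then $\operatorname{tr}M=2\cos\pi r$. Otherwise $r$ is an integer and the trace has sign $(-1)^r$.

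Put $M_n=M_{w_n}$, with half-trace $\tau_n$ and rotation number $r_n$. Then $M_{n+1}=M_{n-1}M_n$ and $\tau_{n+1}=2\tau_n\tau_{n-1}-\tau_{n-2}$. This trace map has the invariant [2–4]
$$I=\tau_{n+1}^2+\tau_n^2+\tau_{n-1}^2-2\tau_{n+1}\tau_n\tau_{n-1}-1=\tfrac14\Big(\frac{t_{\mathsf a}}{t_{\mathsf b}}-\frac{t_{\mathsf b}}{t_{\mathsf a}}\Big)^2>0 .\tag{A4}$$
Equivalently, $\det(M_nM_{n+1}-M_{n+1}M_n)=-4I$. In particular, *consecutive matrices have no common eigenvector*.

The next lemma is Sütő's escape argument [3], with the label tracked.

**Lemma 1.** *If $|\tau_j(E)|,|\tau_{j+1}(E)|>1$ for some $j\ge0$, then $\mathcal N(E)$ has a label $|k|\le CF_j$, and $E\notin\Sigma$. The $\tau_n$ are uniformly bounded on $\Sigma$.*

*Proof.* Let $i\ge-1$ be the first index with $|\tau_i|,|\tau_{i+1}|>1$. If $i=-1$, then $|E|>2\max t$ and the label is 0.

Otherwise $|\tau_{i-1}|\le1$, and induction gives $\tau_{l+1}/(\tau_l\tau_{l-1})>1$ for all $l>i$. Then $r_{l+1}-r_l-r_{l-1}$ is an even integer of modulus less than 2, so it vanishes. Hence $r_l=kF_{l-1}-pF_l$ for $l\ge i$, with integers $k,p$, and $\mathcal N(E)=k\alpha-p$. Equations (A1) and (A3) at level $i$ give $|k|\alpha^{i+2}\le C$.

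The hypothesis is an open condition and allows only finitely many values of $\mathcal N$. So $\mathcal N$ is constant near $E$.

On $\Sigma$, a half-trace $\tau_n$ with $n\ge1$ and modulus above 1 therefore has both neighbours in $[-1,1]$. Equation (A4) then bounds it by $1+\sqrt I$. ∎

#### Energy scales

Fix $E$ and an interval $B$ of at least two sites, with inner product $\langle\cdot,\cdot\rangle_B$. The Wronskian $W_x(\psi,\phi)=\det(\vec\psi_x,\vec\phi_x)$ is constant for two solutions $u,v$ at energy $E$. Define $\eta_B>0$ by
$$W(u,v)^2=\eta_B^2\big(\|u\|_B^2\|v\|_B^2-\langle u,v\rangle_B^2\big).\tag{A5}$$
This does not depend on the choice of $u,v$. It is the scale used in subordinacy theory [17].

Let $\psi$ be any sequence, and let $u$ be the solution *matched* to it by $\vec u_x=\vec\psi_x$, where $x\in B$ or $x=\max B+1$. Then
$$\|\psi-u\|_B\le\eta_B^{-1}\|(H-E)\psi\|_B .\tag{A6}$$
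Indeed, variation of constants expresses $\psi-u$ through the kernel $\pm(u^1_yu^2_z-u^2_yu^1_z)$, where $W(u^1,u^2)=1$. By Lagrange's identity, the squares of this kernel over $z<y$ in $B$ sum to $\eta_B^{-2}$.

Let $G_n$ be the quadratic form that gives $\|u\|^2$ on a block $w_n$ in terms of the entrance vector. For $n\ge1$ put $\eta_n=(\det G_n)^{-1/2}$, which is $\eta_B$ for that block. Since $w_{n+m}$ contains $F_{m-1}$ disjoint copies of $w_n$, Minkowski's determinant inequality gives, at every energy,
$$\eta_{n+m}\le Cg^{-m}\eta_n .\tag{A7}$$

The following lemma is a scale-invariant form of the known power-law bounds on solutions [18].

**Lemma 2.** *Let $E\in\Sigma$ and $n\ge1$.*

*(a) $G_n\le G_{n+1}\le CG_n$, so $\eta_{n+1}\asymp\eta_n$. The matrices $M_{n-1}^{\pm1},M_n^{\pm1}$ have norm at most $C$ in the metric $G_n$.*

*(b) Let $B\subset B'$ be intervals with $|B|\ge\max(2,F_n/K)$ and $|B'|\le KF_n$. Then $\|u\|_{B'}\asymp\|u\|_B$ for all solutions, and $\eta_B\asymp\eta_n$, with constants depending also on $K$.*

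*Proof.* Fix $m\ge1$. Conjugate in $SL_2(\mathbb R)$ so that $M_{m-1}M_m-M_mM_{m-1}$ is diagonal. Its product with either matrix is traceless, so
$$M_{m-1}=\begin{pmatrix}\tau_{m-1}&p\\ q&\tau_{m-1}\end{pmatrix},\qquad M_m=\begin{pmatrix}\tau_m&p'\\ q'&\tau_m\end{pmatrix}.$$
The products $pq$ and $p'q'$ are bounded by Lemma 1, and so is $pq'+qp'=2(\tau_{m+1}-\tau_m\tau_{m-1})$. Also $|pq'-qp'|=2\sqrt I$. Hence $(p^2+p'^2)(q^2+q'^2)$ is bounded. A diagonal conjugation makes the two factors equal. In this frame $M_{m-1},\dots,M_{m+4}$ are bounded.

The word $w_{m+3}$ contains disjoint copies of $w_m$ at its start and after the prefixes $w_{m+1}$ and $w_{m+2}$. Therefore
$$G_{m+3}(\vec u)\ge G_m(\vec u)+G_m(M_{m+1}\vec u)+G_m(M_{m+2}\vec u)\ge c\|G_m\|\,|\vec u|^2 .$$
For the last step, let $e$ be the top eigenvector of $G_m$. The vectors $e$, $M_{m+1}^Te$ and $M_{m+2}^Te$ span the plane, since there is no common eigenvector. They do so uniformly, because bounded pairs with commutator determinant $-4I$ form a compact set.

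Conversely, $G_{m+4}(\vec u)\le C\|G_m\||\vec u|^2$, by splitting into blocks and using $G_{m-1}\le G_m$. This proves (a) for $n=m+3$. The cases $n\le3$ follow from compactness of $\Sigma$.

For (b), take the largest $m$ with $3F_m\le|B|$. Then $B$ contains a block $w_m$, and $B'$ is covered by boundedly many blocks of that level. By (a), their entrance vectors have comparable $G_m$-norms. If $|B|<6$, all lengths are bounded and compactness applies again. ∎

**Lemma 3.** *Let $E\in\Sigma$ and $J_n(E)=[E-\eta_n,E+\eta_n]$. Then $\mathcal N(J_n)\le C/F_n$. Every subinterval $D$ of an open chain with $|D|\ge CF_n$ satisfies*
$$\sum_{E_j\in J_n}\|\phi_j\|_D^2\ge\tfrac12 .$$

*Proof.* Suppose the chain on $w_n$ had two levels in the interior of $J_n$. A combination of their orbitals would vanish at the first site, contradicting Eq. (A6) with $u=0$. Equation (A1) now gives the first claim.

For the second, take consecutive intervals $D_1,D_2,D_3\subset D$ of length $F_m$, and a nonzero solution $u$. Choose a solution $v$ orthogonal to $u$ on $D_1$, with $W(u,v)=1$. A source $\pm v/\|v\|_{D_1}^2$ on $D_1$ produces a sequence equal to zero on the left of $D_1$ and to $u$ on its right. This source has norm $\eta_{D_1}\|u\|_{D_1}$. A similar source on $D_3$ switches $u$ off again.

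The resulting $\psi$ is supported in $D$, and Lemma 2 gives $\|(H-E)\psi\|\le C\eta_m\|\psi\|$. By Eq. (A7), this is at most $\eta_n\|\psi\|/2$ when $m-n$ is a large constant. So at least $3/4$ of the spectral weight of $\psi$ lies in $J_n$, which implies the claim. ∎

### B. Gaps and their labels

**Lemma 4.** *Let $E\in\Sigma$. Each half of $J_n(E)$ contains an energy at which $\mathcal N$ has a label $|k|\le C_1F_n$, for a constant $C_1\ge1$.*

*Proof.* Put $j=n+m$. Suppose that a half-window $J$ contains no label up to the bound $CF_j$ of Lemma 1. These labels are $C/F_j$-dense, so $\mathcal N(J)\le C/F_j$. Hence $r_j$ and $r_{j+1}$ increase by at most $C$ on $J$, with $C$ independent of $m$. By Lemma 1, at each point of $J$ either $|\tau_j|\le1$ or $|\tau_{j+1}|\le1$.

Differentiating the transfer matrices gives $M_l^{-1}\partial_EM_l=\Omega G_l$, where $\Omega$ is the rotation by $\pi/2$. Where $|\tau_l|<1$, pass to the frame in which $M_l$ is a rotation and take the trace. This yields the Deift–Simon type inequality [19]
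$$\pi\,\partial_Er_l=\tfrac12\operatorname{tr}G_l\ge1/\eta_l .$$

For $E'\in J$, Eq. (A6) gives $G_n(E)\le4G_n(E')$. With Eq. (A7), this gives $1/\eta_l(E')\ge cg^m/\eta_n(E)$ for $l=j,j+1$. The nondecreasing function $r_j+r_{j+1}$ therefore increases by at least $cg^m$ on $J$. This is a contradiction once $m$ is a large enough constant. ∎

**Lemma 5.** *For $k\ne0$, let $[E^-,E^+]$ be the set on which $\mathcal N$ has label $k$, and let $n\ge1$ be minimal with $F_n\ge|k|$. Then $E^+-E^-\ge c\,\eta_n(E^-)$.*

*Proof.* Note that $E^-\in\Sigma$. Write $\mathcal N(E^-)=k\alpha-p$, and put
$$a_j=kF_{j-1}-pF_j,\qquad A_j\xi=\tilde M_j\xi-a_j .$$
Then $A_{j+1}=A_{j-1}A_j$, and $(A_j\xi-\xi)/F_j\to\mathcal N(E)-\mathcal N(E^-)$.

If $A_j\xi\ge\xi$ and $A_{j+1}\xi\ge\xi$ at one point $\xi$, the same holds at all later levels. This cannot happen for $E<E^-$. Likewise, the two reversed inequalities cannot hold together for $E>E^+$.

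Suppose the lemma fails along a sequence of labels, with repetitions allowed. Choose $E'<E^-$ and $E''>E^+$ with $(E''-E')/\eta_n\to0$. Work in the unimodular frame in which $G_n(E^-)$ is a multiple of the identity.

At $E^-$, the matrices $M_n,M_{n+1}$ are bounded by Lemma 2. The rotation numbers of $A_n,A_{n+1}$ are bounded by Eqs. (A1) and (A3), since $|k|\alpha^{n+2}\le C$. Along a subsequence these lifts therefore converge to some $Y_0,Y_1$.

The limits at $E'$ and $E''$ are the same. To see this, apply Eq. (A6) to a solution at $E\in[E',E'']$, matching once at each end of the block. This gives
$$\|M_j(E^-)^{-1}M_j(E)-1\|\le C|E-E^-|/\eta_n\to0\qquad(j=n,n+1).$$
By continuity in $E$, the lifts converge as well.

Define $Y_{j+1}=Y_{j-1}Y_j$. These maps still have invariant $I>0$. The restrictions at $E'$ and $E''$ pass to the limit as
$$(Y_j\xi-\xi)(Y_{j+1}\xi-\xi)\le0\qquad\text{for all }j\text{ and }\xi.\tag{B1}$$

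No $Y_j$ is the identity, since $I\neq0$, so fixed points are isolated. If $Y_j\xi-\xi$ changed sign at some point, Eq. (B1) would force $Y_{j+1}$ to fix that point too. That would be a common eigenvector. Hence each $Y_j$ moves points in only one direction, and by Eq. (B1) the directions alternate.

Let $\hat Y_j=Y_j^{\pm1}\ge\mathrm{id}$. The recursion now says that $\hat Y_j$ is the product of $\hat Y_{j+1}$ and $\hat Y_{j+2}$, in one order or the other. Thus $\hat Y_j\ge\hat Y_{j+1}$ for all $j$, and then $\hat Y_j\ge\hat Y_{j+2}^{\,2}$. The rotation numbers of the $\hat Y_j$ therefore tend to zero.

None of these maps is hyperbolic with a fixed point, because its displacement would then change sign. So their half-traces tend to 1. Equation (A4) gives $I=0$, a contradiction. ∎

### C. Scaling of $\lambda^2$

#### Upper bound

Take $k\ne0$ with $|k|\le CL$. Let $n$ be as in Lemma 5, and put $E=E^-$ and $\Delta=E^+-E^-$.

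We first bound the velocity operator at each scale $m\le n$. Let $\psi,\phi$ lie in the span of the orbitals with energies in $J_m(E)$. Direct calculation gives
$$\langle\psi,[H,X]\phi\rangle=\sum_xW_x(\psi,\phi).$$
Divide the chain into intervals $B$ of length $\asymp F_m$. For $x\in B$, Eqs. (A5) and (A6) and Lemma 2 give
$$|W_x|\le C\eta_m\big(\|\psi\|_B+\eta_m^{-1}\|(H-E)\psi\|_B\big)\big(\|\phi\|_B+\eta_m^{-1}\|(H-E)\phi\|_B\big).$$
Summing with the Cauchy–Schwarz inequality shows that $[H,X]$, compressed to this span, has norm at most $C\eta_mF_m$. By Lemma 3 and Eq. (A2), the span has dimension at most $CL/F_m$. Therefore
$$\sum_{E_j,E_l\in J_m}\langle\phi_j,[H,X]\phi_l\rangle^2\le C\eta_m^2F_mL .\tag{C1}$$

By Eq. (A2), the gap contains at most $C$ levels. Choose $E_*$ in the gap at distance at least $c\Delta$ from all levels. For $E_j<E_*<E_l$, the difference $E_l-E_j$ is then at least a constant times each of $\Delta$, $|E_j-E|$ and $|E_l-E|$.

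Let $m\le n$ be maximal with both levels in $J_m$. Then $E_l-E_j\ge c\eta_m$, by Lemma 2 if $m<n$ and by Lemma 5 if $m=n$. Pairs for which no such $m$ exists have $E_l-E_j\ge c$, and they contribute at most $CL$ to Eq. (1) with $f=X$. Since $\langle\phi_j,[H,X]\phi_l\rangle=(E_j-E_l)\langle\phi_j,X\phi_l\rangle$, Eq. (C1) gives, at Fermi energy $E_*$,
$$\Lambda(L)\le C+C\sum_{m\le n}F_m\le C|k| .\tag{C2}$$

For a general $E_F$, let $k$ attain the minimum in $\Phi_\rho(R)$. Then $|k|\le CR\le CL$. If $k\neq0$, minimality gives $|\rho-\mathcal N(E_*)|=d_k$. By Eq. (A2), $P$ differs from the projector at $E_*$ by at most $CLd_k+C$ orbitals. The triangle inequality in Eq. (2) yields
$$\Lambda(R)\le C|k|+CR^2(d_k+1/L).$$
If $k=0$, compare with the empty or the full chain instead. This proves the upper bound in Eq. (3).

#### Lower bound

**Lemma 6.** *If $R\ge1$, $\Phi_\rho(R)\ge R/2$ and $L\ge CR$, then $\Lambda(R)\ge cR$.*

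*Proof.* Assume first that $R$ exceeds a large constant $R_0$.

*Step 1: levels on both sides of $E_F$.* Choose $E\in\Sigma$ with $\mathcal N(E)=\rho$, and take $n$ maximal with $C_1F_n\le R/4$. Lemma 4 and the hypothesis show that each half of $J_n(E)$ has $\mathcal N$-weight at least $\mu=1/(4R)$.

Choose $E_\pm\in\Sigma$ with $\mathcal N(E_\pm)=\rho\pm\mu/2$, and put $J^\pm=J_{n'}(E_\pm)$. By Lemma 3, $\mathcal N(J^\pm)\le\mu/4$ when $n'-n$ is a large constant. Both windows then lie in $J_n(E)$. The levels in $J^-$ are occupied, those in $J^+$ are empty, and the $\mathcal N$-weight between the windows is at least $\mu/2$.

*Step 2: cells.* Divide the chain into cells of length $\ell=F_{n-K}$, ignoring a remainder, and let $B$ denote any three consecutive cells. By Lemma 2, solutions at $E$ satisfy $\|u\|_b\ge c_0\|u\|_B$ for each cell $b\subset B$, with $c_0$ independent of $K$.

Using Eq. (A7), fix $K$ so that $\eta_n/\eta_B\le\varepsilon$, with $\varepsilon$ small compared to $c_0^2$. We take $R_0$ large enough that $n-K\ge1$. By Eq. (A6), an orbital $\psi$ with energy in $J_n(E)$ differs on $B$ from a matched solution by at most $\varepsilon\|\psi\|_B$. In particular, its norms on neighbouring cells are comparable.

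Group the cells into disjoint intervals $D$, each made of the same large constant number of cells. Choose this number so that Lemma 3 applies on $D$ to both $J^\pm$. By Eq. (A2), we may also require that the open chain on $D$ has at least ten levels between $J^-$ and $J^+$.

*Step 3: overlap of occupied and empty orbitals.* Let $\psi$ and $\phi$ be orbitals with energies in $J^-$ and $J^+$. We use relative oscillation theory [20]. By Eq. (A3), the difference of their lifted angles increases by more than 1 across $D$.

If this difference lies in $(p,p+1)$ at one site, with $p$ an integer, it lies in $(p,p+2)$ at the next. The Wronskian must therefore vanish or change sign, so $W_xW_{x+1}\le0$ for some $x\in D$. Since $W_{x+1}-W_x=(E_\phi-E_\psi)\psi_x\phi_x$, we obtain
$$|W_x|\le2\eta_n|\psi_x\phi_x| .$$

Take a triple $B\subset D$ containing $x$, and match solutions $u,v$ to $\psi,\phi$ at $x$. By Eq. (A5), the sine of the angle between $u$ and $v$ on $B$ is at most $2\varepsilon$. The normalized restrictions of $\psi,\phi,u,v$ to $B$ thus agree, up to signs, within $O(\varepsilon)$.

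Let $f_B$ be the trapezoid that equals 1 on the middle cell, vanishes outside $B$, and has slope at most $1/\ell$. Then
$$|\langle\psi,f_B\phi\rangle|\ge\big(c_0^2-O(\varepsilon)\big)\|\psi\|_B\|\phi\|_B\ge c\|\psi\|_D\|\phi\|_D .$$

*Step 4: summation.* Sum the squares over all triples and all such pairs of orbitals. By Lemma 3, each $D$ contributes at least a constant, and there are at least $cL/R$ intervals $D$. On the other hand,
$$\sum_B\big(f_B(x)-f_B(y)\big)^2\le6\min(|x-y|/\ell,1)^2 .$$
Equation (1) therefore gives $L\Lambda(\ell)/\ell^2\ge cL/R$. Since $cR\le\ell\le R$, the claim follows.

*Bounded $R$.* If $R\le R_0$, the choice $k=0$ in $\Phi_\rho$ shows that $\min(\rho,1-\rho)\ge1/(2R_0)$. By Eq. (A2) and uniform continuity of $\mathcal N$, there are $cL$ occupied and $cL$ empty levels separated by an energy at least $c$. Since $\operatorname{Tr}H=0$,
$$2\sum_xt_xP_{x,x+1}=-\operatorname{Tr}HP=\frac1L\sum_{j\le N<l}(E_l-E_j)\ge cL .$$
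The Cauchy–Schwarz inequality gives $\Lambda(R)\ge\Lambda(1)\ge c$. ∎

#### Completion of the proof

Put $h_k(s)=|k|/s+sd_k$, so that $\Phi_\rho(s)/s=\min_kh_k(s)$. For $k\ne k'$ we have $(|k|+|k'|)(d_k+d_{k'})\ge1/3$, and hence
$$h_k(s)+h_{k'}(s)\ge2/\sqrt3>1 .\tag{C3}$$

If $L<CR$, the lower bound in Eq. (3) is trivial, because $\Phi_\rho(R)\le CR$. If $L\ge CR$ and $\Phi_\rho(R)\ge R/2$, it follows from Lemma 6.

In the remaining case $h_k(R)<1/2$ for the minimizing $k$. The set where $h_k<1/2$ is an interval $(R_1,R_2)$ containing $R$. By Eq. (C3), $\Phi_\rho(s)=s/2$ at each endpoint other than $0$ or $\infty$. We use each endpoint to obtain one term of $\Phi_\rho(R)=|k|+R^2d_k$.

- If $k\ne0$, then $R_1\ge2|k|$. Lemma 6 gives $\Lambda(R)\ge\Lambda(R_1)\ge c|k|$.
- If $d_k>0$, then $R_2\le1/(2d_k)$. When $L\ge CR_2$, Lemma 6 gives $\Lambda(R)\ge(R/R_2)^2\Lambda(R_2)\ge cR^2d_k$. When $L<CR_2$, we have $R^2d_k\le CR^2/L$, which is absorbed in the error term.

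This proves Theorem 1(a).

For part (b), the gap is open by Lemma 5, and the upper bound is Eq. (C2). When $d_k=0$, Eq. (C3) gives $\Phi_\rho(2|k|)=|k|$. Lemma 6 then gives $\Lambda(L)\ge c|k|$ for $L\ge C|k|$. ∎

Finally, suppose $\Phi_\rho(s)<s/2$ for all large $s$. By Eq. (C3) and continuity, a single $k$ is the minimizer for all large $s$, which forces $d_k=0$. This is the fact used in item (v) of Sec. II.
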